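\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Anticanonical K3 Surfaces and Toric Degenerations of $\mathbb{Q}$-Fano Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\hyp}{\mathbf{U}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
We show that if a $\QQ$-Fano threefold has a $\QQ$-Gorenstein toric degeneration, then its anticanonical K3 surfaces have a lattice-theoretic mirror. This imposes a sharp inequality on the singularities of the threefold. We then construct a $\QQ$-Fano threefold with class group $\ZZ$ and an anticanonical K3 surface which violates the inequality, and hence does not degenerate to any normal toric variety.
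\end{abstract}

\maketitle

\noindent Keywords: Fano threefolds, toric degenerations, K3 surfaces, mirror symmetry, unprojection\\

\noindent MSC: 14J45, 14D06, 14J28, 14J33, 14M25

\section{Introduction}
Let $X$ be a complex Fano threefold with $\QQ$-factorial terminal singularities and Picard rank one. The boundary of a toric variety is an anticanonical divisor, so $X$ can only degenerate to a toric variety if $H^0(X,-K_X)\neq 0$. Brown, Coates, Corti, Ducat, Heuberger and Kasprzyk raise the converse in \cite[\S 8]{BCCDHK}:
\begin{prob}
Is the vanishing of $H^0(X,-K_X)$ the only obstruction to a toric degeneration of $X$?
\end{prob}
\noindent We show that it is not. There is a second obstruction, of a lattice-theoretic nature. It occurs even when $X$ has quotient singularities, has class group $\ZZ$, and contains an anticanonical K3 surface.

We fix terminology in \S\ref{ss:notation} and state the results in \S\ref{ss:main}. Their relation to mirror symmetry and to earlier work is the subject of \S\ref{ss:mirror}. All varieties are defined over $\CC$, and toric varieties are normal. Homology has integer coefficients unless stated otherwise.

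\subsection{Fano Threefolds and K3 Sections}\label{ss:notation}
In this paper, a \emph{$\QQ$-Fano threefold} is a normal projective threefold $X$ with $-K_X$ ample, whose singularities are terminal quotient points
$$\tfrac{1}{r_i}(1,a_i,r_i-a_i),\qquad \gcd(a_i,r_i)=1.$$
A \emph{K3 section} of $X$ is a divisor $S\in|-K_X|$ which is smooth away from these points, and is cut out at each of them by an orbifold coordinate of weight one. Such an $S$ is a K3 surface with singularities $A_{r_i-1}$. We write $X^\circ$ and $S^\circ$ for the smooth loci, and $\widetilde S$ for the minimal resolution of $S$.

The lattice $\Lambda=H^2(\widetilde S)=H_2(\widetilde S)$ is even and unimodular of rank $22$. Let $M\subset\Lambda$ be the smallest primitive sublattice containing the exceptional curves and the pullbacks of all line bundles on $X$. We denote the hyperbolic plane by $\hyp$.

A \emph{toric degeneration} of $X$ is a flat projective morphism $f\colon\X\to C$ to a smooth connected curve, with points $0,1\in C$ such that $X_1\cong X$ and $X_0$ is a toric variety. We call it \emph{$\QQ$-Gorenstein} if $K_\X$ is $\QQ$-Cartier along $X_0$ and $X_0$ is Fano. This is automatic when $X$ has Picard rank one, see Lemma \ref{lemma:lift}.

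\subsection{Main Results}\label{ss:main}
Our answer to the problem is the following.

\begin{thm}\label{thm:main}
There is a $\QQ$-Fano threefold
$$X\subset\PP(1,2,4,5,5,6,6,6,7,7)$$
with $(-K_X)^3=1/6$ and singularities $5\times\frac12(1,1,1)$ and $2\times\frac16(1,1,5)$, such that:
\begin{enumerate}
\item $X$ has a K3 section;
\item $\Cl(X)=\ZZ\cdot K_X$, and $X^\circ$ is simply connected;
\item $X$ has no toric degeneration.
\end{enumerate}
In particular, for any projective embedding of $X$, no irreducible component of the Hilbert scheme through $[X]$ contains a point corresponding to a toric variety.
\end{thm}

Three is the smallest dimension in which a terminal example can exist, since all ten families of smooth del Pezzo surfaces have toric degenerations, see \cite{KNP}. The obstruction behind Theorem \ref{thm:main} holds in any Picard rank, and requires no hypothesis on the singularities of the toric fiber:

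\begin{thm}\label{thm:lattice}
Let $X$ be a $\QQ$-Fano threefold with a K3 section $S$. If $X$ has a $\QQ$-Gorenstein toric degeneration, then
$$M^\perp\cong \hyp\oplus\check M$$
for some lattice $\check M$. Consequently, for every prime $p$ such that $\Cl(X)$ has no $p$-torsion,
\begin{equation}\label{eq:basket}
\sum_i (r_i-1)+\#\{i \ |\ p \text{ divides } r_i\}\leq 20.
\end{equation}
\end{thm}

The bound is attained, see the example in \S\ref{sec:lattice}. For the threefold of Theorem \ref{thm:main} and $p=2$, the left hand side equals $22$.

The proofs proceed in four steps.
\begin{enumerate}
\item Given a toric degeneration, we deform the toric boundary to $S$. The compact torus of $X_0$ then gives a three-cycle in the affine variety $X\setminus S$. Morse theory shows that its homology class is primitive, see \S\ref{sec:topology}.
\item This cycle is the tube over a two-torus in $S$. The two-torus and the boundary of a dual cycle span the hyperbolic plane of Theorem \ref{thm:lattice}, see \S\ref{sec:lattice}.
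\item We construct a graded affine eightfold with an explicit atlas, see \S\ref{sec:key}.
\item We obtain $X$ from this eightfold by a base change, and compute its singularities and class group, see \S\ref{sec:example}.
\end{enumerate}
No computer calculations are needed.

\subsection{Connections to Mirror Symmetry and Classification}\label{ss:mirror}
The use of toric degenerations to construct mirrors of Fano varieties goes back to V.~Batyrev \cite{Batyrev}. For smooth Fano threefolds, such degenerations are plentiful. J.~Christophersen and N.~Ilten classified the Gorenstein ones in degree at most twelve by studying Hilbert schemes \cite{CI}. A Gorenstein toric degeneration exists for every family with very ample anticanonical divisor \cite[Theorem 5.1]{KKPS}.

Fano threefolds with terminal singularities have not been classified. Those families which have a toric degeneration are said to be of \emph{class TG}. They are conjectured to correspond to mutation classes of rigid maximally mutable Laurent polynomials, and this is the basis of a program for classifying them, see \cite[Conjecture 5.1]{CKPT} and \cite{CHK}. The standard example beyond the reach of this program is Iano-Fletcher's $X_{12,14}\subset\PP(2,3,4,5,6,7)$, which has no anticanonical divisor \cite{IF}, \cite[\S 8]{BCCDHK}. Theorem \ref{thm:main} shows that the program also misses prime Fano threefolds with a K3 section. The inequality \eqref{eq:basket} gives a test which can be applied directly to the numerical candidates of \cite{ABR}.

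The splitting in Theorem \ref{thm:lattice} is I.~Dolgachev's condition for the $M$-polarized K3 surfaces to have a mirror family, polarized by $\check M$ \cite{Dolgachev}. For smooth Fano threefolds, C.~Doran, A.~Harder, L.~Katzarkov, M.~Ovcharenko and V.~Przyjalkowski identified this mirror family in the fibers of Landau--Ginzburg models, working through the classification \cite{DHKOP}.

Our argument draws on several existing ideas. The three-torus of step (1) is the one whose symplectic geometry is studied by S.~Galkin and G.~Mikhalkin \cite{GM}. Its primitivity is a form of the theorem of A.~Andreotti and R.~Narasimhan on Runge pairs \cite{AN}. The two generators of $\hyp$ play the roles of fiber and section of a torus fibration, as in the work of M.~Gross and P.~Wilson \cite{GW}. The construction in \S\ref{sec:key} is modeled on the Type II unprojections of M.~Reid and S.~Papadakis \cite{Papadakis}, and on the key variety method as used by H.~Takagi in codimension four \cite{Takagi}.

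\section{Topology of Toric Degenerations}\label{sec:topology}
Throughout this section, $X$ is a $\QQ$-Fano threefold with a K3 section $S$. We first upgrade a toric degeneration of $X$ to a degeneration of the pair $(X,S)$. We then study the resulting torus in $X\setminus S$, and finally compare the homology of $X$ and $S$.

\subsection{Lifting the Toric Boundary}
\begin{lemma}\label{lemma:lift}
Let $f\colon\X\to C$ be a toric degeneration of $X$.
\begin{enumerate}
\item If $X$ has Picard rank one, then $f$ is $\QQ$-Gorenstein.
\item Suppose that $f$ is $\QQ$-Gorenstein. After replacing $C$ by an affine open set containing $0$ and $1$, there is an $f$-ample divisor $\D\in|-K_\X|$ such that $D_0$ is the reduced toric boundary and $D_1=S$. Moreover, for $t\neq 0$, $D_t$ is a K3 section of the $\QQ$-Fano threefold $X_t$, and the pairs $(X_t,D_t)$ form a topologically locally trivial family.
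\end{enumerate}
\end{lemma}
\begin{proof}
We shrink $C$ freely, always keeping $0$ and $1$. We may assume that $C$ is affine and that all fibers are normal and connected, so that $\X$ is normal.

Isolated quotient singularities of dimension three are rigid \cite{Schlessinger}, so $f$ is analytically locally trivial along $X_1$. Thus along $X_1$, the divisor $K_\X$ is $\QQ$-Cartier, the local index one covers of $\X$ are smooth over $C$, and the singular locus of $f$ is \'etale over $C$. These conditions are Zariski open, so we may assume that they hold over $C\setminus\{0\}$. We may likewise assume that $-K_{X_t}$ is ample for $t\neq0$. Then $f$ is locally trivial over $C\setminus\{0\}$, and its fibers there are $\QQ$-Fano threefolds.

Suppose that $X$ has Picard rank one, and let $A$ be an $f$-ample Cartier divisor. There are $d,e>0$ such that $dK_\X+eA$ is Cartier away from $X_0$ and trivial on $X_1$. Since $H^1(\CO_{X_t})=0$, it is trivial on every $X_t$ with $t\neq 0$. It is therefore linearly equivalent to a divisor supported on fibers. All fibers are reduced and irreducible, so this divisor is pulled back from $C$. This proves (1).

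For (2), note that $X_0$ is klt, being toric and $\QQ$-Gorenstein. Hence $\X$ is klt by inversion of adjunction \cite[Theorem 5.50]{KM}, and $\mathcal F=\CO_\X(-K_\X)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM}. It follows that $\mathcal F|_{X_t}=\CO_{X_t}(-K_{X_t})$ for all $t$. These sheaves have no higher cohomology by Kawamata--Viehweg vanishing, so $f_*\mathcal F$ is a vector bundle with fibers $H^0(X_t,-K_{X_t})$. Since $C$ is affine, it has a section with prescribed values at $0$ and $1$. This gives $\D$.

The preimage of $\D$ in the local index one covers is smooth over $C$ along $X_1$. After shrinking, the same holds over $C\setminus\{0\}$. There, the pair $(\X,\D)$ is locally a product, and the last claim follows from properness.
\end{proof}

\subsection{The Vanishing Torus}\label{ss:torus}
We remain in the situation of Lemma \ref{lemma:lift}(2). The variety $\U=\X\setminus\D$ is affine. It is smooth over $C$, since $D_t$ contains the singular locus of $X_t$ for every $t$. Its central fiber $U_0$ is the torus $(\CC^*)^3$.

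Choose torus coordinates $\zeta_1,\zeta_2,\zeta_3$ such that $X_0$ contains $\CC\times(\CC^*)^2$ as an open set, on which $D_0=\{\zeta_1=0\}$. Consider
$$N_0=\{|\zeta_1|\leq 1,\ |\zeta_2|=|\zeta_3|=1\}\subset X_0.$$
Both $\X$ and $\D$ are smooth over $C$ near this compact set. Hence for $t$ in a small disc $\Delta$ around $0$, it moves to an embedded manifold with boundary $N_t\subset X_t^\circ$. Its boundary is a three-torus $L_t\subset U_t$, and it meets $D_t$ transversally in a two-torus $\delta_t\subset D_t^\circ$. The torus $\delta_0$ can be pushed off itself inside $D_0$, so $\delta_t$ has self-intersection zero in $D_t$.

\begin{prop}\label{prop:torus}
After shrinking $\Delta$, the following hold.
\begin{enumerate}
\item For all $t\in\Delta$, the restriction $H^3(U_t)\to H^3(L_t)=\ZZ$ is surjective.
\item For very general $t\in\Delta$, the class of $\delta_t$ in $H_2(X_t,\QQ)$ is zero.
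\end{enumerate}
\end{prop}
\begin{proof}
Choose generators $g_1,\ldots,g_n$ of the coordinate ring of $\U$ such that $g_1,\ldots,g_6$ restrict to the functions $\zeta_i^{\pm1}$ on $U_0$. By subtracting polynomials in these six, we may assume that the other generators vanish on $U_0$. The function $\varphi=\sum|g_j|^2$ is proper on $\U$, and strictly plurisubharmonic on each $U_t$. On $U_0$ it equals
$$\sum_{i=1}^3\left(|\zeta_i|^2+|\zeta_i|^{-2}\right),$$
whose only critical points are its minima. These form $L_0$, where the value is $6$.

Set $W_t=U_t\cap\{\varphi\leq 7\}$. The set $\{\varphi\leq7\}$ is compact and $7$ is a regular value of $\varphi|_{U_0}$. So for small $\Delta$, the $W_t$ form a trivial bundle of compact manifolds with boundary. As $W_0$ deformation retracts onto $L_0$, we may assume that $L_t$ lies in $W_t$ and that the inclusion is a homotopy equivalence.

We now argue as in \cite{AF}. Perturb $\varphi|_{U_t}$ outside a neighborhood of $W_t$ so that its critical points there are nondegenerate, keeping it proper and strictly plurisubharmonic. These critical points have index at most three. Thus, up to homotopy, $U_t$ is obtained from $W_t$ by attaching cells of dimension at most three. We get $H^4(U_t,W_t)=0$, which proves (1).

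For (2), note that $\delta_t$ is homologous in $N_t$ to a cycle in $W_t$. Since $H^2(\CO_{X_t})=0$, the space $H^2(X_t,\QQ)$ is spanned by classes of divisors. So it is enough to show that the class of any prime divisor $E\subset X_t$ restricts to zero on $W_t$.

The relative Hilbert scheme of $f$ has countably many components. As $t$ is very general, $E$ is therefore a fiber of a flat family of divisors over a smooth finite cover $C'\to C$. This family defines a line bundle on the smooth variety $\U\times_CC'$. Over the preimage of $\Delta$, the first Chern class of its restriction to the sets $W_t$ is locally constant. Every connected component of this preimage contains a point over $0$. There the class vanishes, because every algebraic line bundle on $U_0$ is trivial.
\end{proof}

\subsection{A Lefschetz Lemma}
The next lemma lets us move cycles away from the singular points. It does not involve a degeneration.

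\begin{lemma}\label{lemma:lefschetz}
For $k\leq 3$ there are natural isomorphisms
$$H_k(X^\circ,S^\circ)\cong H_k(X,S)\cong H^{6-k}(X\setminus S).$$
In particular, $H_1(S^\circ)\to H_1(X^\circ)$ is bijective and $H_2(S^\circ)\to H_2(X^\circ)$ is surjective.
\end{lemma}
\begin{proof}
The second isomorphism is Lefschetz duality for the manifold $X\setminus S$. For the first, let $(\Sigma_i,\Sigma_i')=(S^5/\mu_{r_i},S^3/\mu_{r_i})$ be the links of $(X,S)$ at the singular points. Excision gives exact sequences
$$\bigoplus_i H_{k}(\Sigma_i,\Sigma_i')\to H_k(X^\circ,S^\circ)\to H_k(X,S)\to\bigoplus_i H_{k-1}(\Sigma_i,\Sigma_i').$$
The complement $\Sigma_i\setminus\Sigma_i'\cong (S^1\times\CC^2)/\mu_{r_i}$ is an oriented five-manifold with the homotopy type of a circle. Hence $H_j(\Sigma_i,\Sigma_i')=H^{5-j}(S^1)=0$ for $j\leq3$.

The last statement follows since the smooth affine threefold $X\setminus S$ has no cohomology above degree three \cite{AF}.
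\end{proof}

\section{The Lattice Obstruction}\label{sec:lattice}
We now combine the results of \S\ref{sec:topology}.

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
We claim that there are classes $\delta,\tau\in H_2(S^\circ)$ which vanish in $H_2(X,\QQ)$ and satisfy $\delta^2=0$ and $\delta\cdot\tau=1$. This is a topological statement. By Lemma \ref{lemma:lift}, we may thus replace $(X,S)$ by $(X_t,D_t)$ for a very general $t\in\Delta$. Let $N$, $L$ and $\delta$ be as in \S\ref{ss:torus}. By Proposition \ref{prop:torus}(2), $\delta$ has the required properties.

By Proposition \ref{prop:torus}(1), some class in $H^3(X\setminus S)$ takes the value one on $L$. Lemma \ref{lemma:lefschetz} turns it into a class $\Gamma\in H_3(X^\circ,S^\circ)$ with intersection number $\Gamma\cdot L=\pm1$. Set $\tau=\partial\Gamma\in H_2(S^\circ)$. This class vanishes in $H_2(X)$.

Represent $\Gamma$ by a chain which meets $S$ only along its boundary and is transverse to $N$. Then $\Gamma\cap N$ is a compact one-chain, and its boundary consists of $\Gamma\cap L$ and $\tau\cap\delta$. Thus $\tau\cdot\delta=\pm\Gamma\cdot L$. After a change of sign, the claim follows.

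The images of $\delta$ and $\tau$ in $\Lambda$ are orthogonal to the exceptional curves and to the line bundles from $X$, so they lie in $M^\perp$. Since $\Lambda$ is even, they span a copy of $\hyp$. Being unimodular, this is an orthogonal summand of $M^\perp$.

It remains to prove \eqref{eq:basket}. Let $R=\bigoplus A_{r_i-1}\subset\Lambda$ be spanned by the exceptional curves. The homology sequence of $(\widetilde S,S^\circ)$ gives an exact sequence
\begin{equation}\label{eq:H1}
\Lambda\to R^*\to H_1(S^\circ)\to 0.
\end{equation}
By Lemma \ref{lemma:lefschetz} and Kummer theory, $\Hom(H_1(S^\circ),\ZZ/p)\cong H^1(X^\circ,\ZZ/p)$ is the $p$-torsion of $\Cl(X)$. If this vanishes, then $\Lambda/p\to R^*/p$ is surjective. Dually, $R/p\to\Lambda/p$ is injective.

Now $R$ lies in $\Lambda'=\hyp^\perp$, which is unimodular of rank $20$. So $R/p$ is a subspace of the nondegenerate space $\Lambda'/p$, and its orthogonal complement has dimension $20-\sum(r_i-1)$. This complement contains the radical of $R/p$. Since $A_{r-1}$ has discriminant group $\ZZ/r$, the dimension of the radical is the number of $r_i$ divisible by $p$.
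\end{proof}

\begin{ex}
A general complete intersection $X_{24,30}\subset\PP(1,8,9,10,12,15)$ is a $\QQ$-Fano threefold with class group $\ZZ$ and a K3 section. It has five singular points, of indices $2,3,4,5,9$, see \cite{IF}. Indexing coordinates by their weights, it degenerates to the toric variety
$$x_9x_{15}=x_1^{24},\qquad x_8x_{10}x_{12}=x_1^{30}.$$
Equality holds in \eqref{eq:basket} for both $p=2$ and $p=3$.
\end{ex}

\section{A Key Variety}\label{sec:key}
In this section we construct the affine eightfold from which our threefolds will be obtained. We give its equations in \S\ref{ss:equations}, and an atlas and a volume form in \S\ref{ss:charts}. Throughout, $(i,j)$ stands for either $(1,2)$ or $(2,1)$.

\subsection{Equations}\label{ss:equations}
Consider the polynomial ring $\CC[x_1,x_2,m,l_1,l_2,u_1,u_2,v]$, graded by
$$\deg x_i=2,\qquad \deg m=\deg l_i=4,\qquad \deg u_i=5,\qquad\deg v=6.$$
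Define rational functions $z_i,w_i,b,c$ of respective degrees $6,7,2,4$ by
\begin{align}
l_iz_i&=u_i^2-x_jm^2,\label{eq:z}\\
l_iw_i&=u_iv-x_jmu_j,\label{eq:w}\\
l_1l_2b&=mv-u_1u_2,\label{eq:b}\\
l_1l_2c&=v^2-x_1u_1^2-x_2u_2^2+x_1x_2m^2.\label{eq:c}
\end{align}
Let $B$ be the graded domain obtained by adjoining these six functions to the polynomial ring, and set $Y=\Spec B$. The construction is symmetric under exchanging the indices $1$ and $2$.

We abbreviate $n_i=l_jb$ and $h_i=x_iz_i+l_jc$, so that
$$l_in_i=mv-u_1u_2,\qquad l_ih_i=v^2-x_ju_j^2.$$
The following further relations hold in $B$:
\begin{align}
z_ih_i&=w_i^2-x_jn_i^2,\label{eq:zh}\\
z_iv&=u_iw_i-x_jmn_i,\label{eq:zv}\\
z_iu_j&=mw_i-u_in_i,\label{eq:zu}\\
h_im&=vn_i+u_jw_i,\label{eq:hm}\\
z_1z_2&=cm^2-b(mv+u_1u_2),\label{eq:zz}\\
z_iw_j&=cmu_i-b(u_iv+x_jmu_j).\label{eq:zw}
\end{align}
To check them, multiply the first by $l_i^2$, the next three by $l_i$, and the last two by $l_1l_2$. Each then becomes a polynomial identity in the original eight variables.

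\subsection{Charts}\label{ss:charts}
Let $Y^\circ\subset Y$ be the union of the six open sets listed in Table \ref{table:charts}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Open set & Coordinates & Other generators & Solved from\\
\hline
$l_1l_2\neq0$ & $x_1,x_2,m,l_1,l_2,u_1,u_2,v$ & $z_1,z_2,w_1,w_2,b,c$ & \eqref{eq:z}--\eqref{eq:c}\\
$m\neq0$ & $m,l_1,l_2,u_1,u_2,z_1,z_2,b$ & $x_1,x_2,v,w_1,w_2,c$ & \eqref{eq:z}, \eqref{eq:b}, \eqref{eq:zu}, \eqref{eq:zz}\\
$z_i\neq0$ & $x_j,m,l_j,u_i,z_i,w_i,b,c$ & $l_i,x_i,v,u_j,z_j,w_j$ & \eqref{eq:z}, \eqref{eq:zh}--\eqref{eq:zu}, \eqref{eq:zz}, \eqref{eq:zw}\\
$n_i\neq0$ & $x_i,m,l_j,u_j,z_i,w_i,b,c$ & $x_j,u_i,v,l_i,z_j,w_j$ & \eqref{eq:zh}, \eqref{eq:zu}, \eqref{eq:hm}, \eqref{eq:b}, \eqref{eq:z}, \eqref{eq:w}\\
\hline
\end{tabular}
\end{center}
\caption{Charts on the key variety}\label{table:charts}
\end{table}

\begin{prop}\label{prop:key}
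The coordinates in Table \ref{table:charts} identify each of the six open sets with a principal open subset of $\Aff^8$. In particular, $Y^\circ$ is smooth. It carries a nowhere vanishing eight-form of degree $16$.
\end{prop}
\begin{proof}
In each row, the relations in the last column successively express the other six generators of $B$ in terms of the eight coordinates and the inverse of the function in the first column. Since $\dim Y=8$, the coordinates are algebraically independent. This proves the first claim.

The form
$$\Omega=\frac{dx_1\wedge dx_2\wedge dm\wedge dl_1\wedge dl_2\wedge du_1\wedge du_2\wedge dv}{l_1^2l_2^2}$$
has degree $16$, and has no zeros or poles where $l_1l_2\neq0$. Where $m\neq 0$, we substitute $x_j=(u_i^2-l_iz_i)/m^2$ and $v=(u_1u_2+l_1l_2b)/m$ to get
$$\Omega=\pm\, m^{-5}\,dz_1\wedge dz_2\wedge dm\wedge dl_1\wedge dl_2\wedge du_1\wedge du_2\wedge db.$$
So $\Omega$ has no zeros or poles there either.

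It now suffices to see that the locus $m=l_1l_2=0$ has codimension two in the remaining charts. In these charts, $m$ and $l_j$ are coordinates. On the hyperplane $m=0$, the function $l_i$ equals $u_i^2/z_i$ or $z_iu_j^2/n_i^2$ respectively, and neither is identically zero.
\end{proof}

\section{Fano Threefolds of Degree $1/6$}\label{sec:example}
We now construct the threefold of Theorem \ref{thm:main}. We determine its singularities in \S\ref{ss:sing} and its class group in \S\ref{ss:class}.

Let $s,x,y$ be variables of degrees $1,2,4$. Let $\mathcal P$ be the affine space of all ways of assigning to each of
$$x_1,\ x_2,\ b\quad\text{(degree two)},\qquad m,\ l_1,\ l_2,\ c\quad\text{(degree four)}$$
a form of the same degree in $s,x,y$. A point of $\mathcal P$ is a graded map $\Aff^3\to\Aff^7$, and the same seven functions define a map $Y\to\Aff^7$. For a general point of $\mathcal P$, set
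$$\widehat X=(Y\times_{\Aff^7}\Aff^3)\setminus\{0\},\qquad X=\widehat X/\CC^*.$$
The coordinates $s,x,y,u_1,u_2,v,z_1,z_2,w_1,w_2$ embed $X$ as a closed subscheme of $\PP(1,2,4,5,5,6,6,6,7,7)$. Let $\widehat S\subset \widehat X$ and $S\subset X$ be defined by $s=0$, and let $H$ denote the class of $\CO(1)$.

\subsection{Singularities and Degree}\label{ss:sing}
\begin{lemma}\label{lemma:smooth}
The scheme $\widehat X$ is contained in $Y^\circ\times\Aff^3$. The schemes $\widehat X$ and $\widehat S$ are smooth of pure dimensions four and three.
\end{lemma}
\begin{proof}
By generality, no three of the forms $m,l_1,l_2,b$ have a common zero in $\PP(1,2,4)$. So wherever $(s,x,y)\neq0$, one of $m$, $l_1l_2$, $n_1$, $n_2$ is nonzero. Where $s=x=y=0$, all seven forms vanish. Then \eqref{eq:z}, \eqref{eq:c}, \eqref{eq:zh} and \eqref{eq:zz} give $u_i=v=w_i=0$ and $z_1z_2=0$, so exactly one $z_i$ is nonzero. This proves the first claim. We check smoothness in three cases.

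\smallskip
\noindent\emph{Case $(s,x)\neq0$.} At such a point of $\Aff^3$, the evaluation map $\mathcal P\to\Aff^7$ is linear and surjective. Hence this part of the total space of the family over $\mathcal P$ is an affine bundle over $Y^\circ\times\{(s,x)\neq0\}$. It is smooth of dimension $\dim\mathcal P+4$, and generic smoothness applies. The same argument works for $\widehat S$.

\smallskip
\noindent\emph{Case $s=x=0$, $y\neq0$.} Here $l_1l_2\neq0$, so $\widehat X$ is locally cut out by \eqref{eq:b} and \eqref{eq:c} in the variables $s,x,y,u_1,u_2,v$. For $s=x=0$ these equations become
\begin{equation}\label{eq:curve}
u_1u_2=\alpha yv,\qquad v^2=\beta y^3
\end{equation}
with nonzero constants $\alpha,\beta$. Where $y\neq0$, this is a smooth surface. Hence $\widehat X$ and $\widehat S$ are smooth along it, of the stated dimensions.

\smallskip
\noindent\emph{Case $s=x=y=0$, $z_i\neq0$.} By the third row of Table \ref{table:charts}, $\widehat X$ is locally cut out in the variables $s,x,y,u_i,w_i,z_i$ by
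\begin{equation}\label{eq:local}
l_iz_i=u_i^2-x_jm^2,\qquad x_iz_i^2=w_i^2-l_jcz_i-x_jl_j^2b^2.
\end{equation}
At the point in question, the differentials of these equations are nonzero multiples of $dy$ and $dx$. So $s,u_i,w_i,z_i$ are local coordinates on $\widehat X$.
\end{proof}

The last case shows that $X$ contains the coordinate point of $z_i$. We denote it by $P_i$.

\begin{prop}\label{prop:fano}
The scheme $X$ is a $\QQ$-Fano threefold with $-K_X=H$ and $H^3=1/6$. Its singularities are $5\times\frac12(1,1,1)$ and $2\times\frac16(1,1,5)$, and $S$ is a K3 section.
\end{prop}
\begin{proof}
We first find the points of $\widehat X$ with nontrivial stabilizer. They satisfy $s=0$. At $P_i$ the stabilizer is $\mu_6$, acting on $s,w_i,u_i$ with weights $1,1,5$. On the surface \eqref{eq:curve}, both $y$ and $u_1$ are nonzero, so the stabilizer is trivial.

This leaves $s=0$, $x\neq0$, where we may set $x=1$. Then $x_1,x_2,b$ are nonzero constants, and $m,l_1,l_2,c$ are general polynomials of degree one in $y$. The stabilizer is $\mu_2$ if all $u_i$ and $w_i$ vanish, and is trivial otherwise. Suppose that $u_1=u_2=0$. By \eqref{eq:b} we have $m\neq0$, since $m$ and $l_1l_2$ have no common root. Next, \eqref{eq:z} gives $l_1l_2\neq0$, and \eqref{eq:w} gives $w_1=w_2=0$. Eliminating $v$ from \eqref{eq:b} and \eqref{eq:c}, we see that these points correspond to the roots of the quintic
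\begin{equation}\label{eq:quintic}
q(y)=b^2l_1^2l_2^2+x_1x_2m^4-c\,l_1l_2m^2.
\end{equation}
Note that $l_1l_2m$ does not vanish at any root of $q$. Varying the constant term of $c$, generic smoothness shows that the five roots are distinct. The fixed orbits of $\mu_2$ are thus isolated, so these are five points of type $\frac12(1,1,1)$.

Now consider the locus $s=x=0$ in $X$. Away from $P_1$ and $P_2$, it is obtained by setting $y=1$ in \eqref{eq:curve} and dividing by $\mu_4$. We get two hyperbolas, which $\mu_4$ exchanges. So this locus contains exactly one curve. Every connected component of $X$ is a projective threefold, and therefore meets the locus in a curve. Hence $X$ is connected. Being normal, it is irreducible.

The divisor $z_1=z_2$ misses $P_1$ and $P_2$. On the two hyperbolas it is given by $l_2u_1^2=l_1u_2^2$, which cuts out eight reduced points. These form two free $\mu_4$-orbits. Thus $H\cdot2H\cdot6H=2$, that is, $H^3=1/6$.

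Finally, $\widehat X$ is cut out transversally in $Y^\circ\times\Aff^3$ by three equations of degree two and four of degree four. By Proposition \ref{prop:key} and adjunction, it carries a nowhere vanishing four-form of degree
$$16+(1+2+4)-(3\cdot2+4\cdot4)=1.$$
As $\CC^*$ acts freely outside of seven orbits, we obtain $-K_X=H$. So $S\in|-K_X|$, and $S$ is a K3 section because $\widehat S$ is smooth.
\end{proof}

\subsection{The Class Group}\label{ss:class}
We compute $\Cl(X)$ by restricting to $S$, which has five nodes and two $A_5$ points $P_1,P_2$. The pairs $(X,S)$ form a topologically locally trivial family over a dense open subset $\mathcal P^\circ\subset\mathcal P$. We take $\mathcal P^\circ$ to be invariant under exchanging the indices $1$ and $2$.

Recall the Riemann--Roch formula for a Weil divisor $D$ on $S$, see \cite{Reid} and \cite{ABR}. If $D$ has local class $0\leq k_i<r_i$ at the point of type $A_{r_i-1}$, then
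\begin{equation}\label{eq:RR}
\chi(\CO_S(D))=2+\frac{D^2}{2}-\sum_i\frac{k_i(r_i-k_i)}{2r_i}.
\end{equation}
On $S$ we have $H^2=1/6$, and $H$ has local class $\pm1$ at each singular point. Together with Kawamata--Viehweg vanishing, this gives
$$h^0(S,H)=0,\qquad h^0(S,2H)=1,\qquad h^0(S,4H)=2.$$

\begin{lemma}\label{lemma:torsion}
The group $\Cl(S)$ is torsion free, and $H_1(S^\circ)=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:H1}, $H_1(S^\circ)$ is finite. Its character group is the torsion subgroup of $\Cl(S)$, so the two claims are equivalent.

Suppose that $D\in\Cl(S)$ has prime order $p$. Then $h^0(D)=h^2(D)=0$, so by \eqref{eq:RR} the number $\sum k_i(r_i-k_i)/r_i$ is an even integer which is at least four. For $p>3$ this number is zero, and for $p=3$ it is at most $8/3$. Hence $p=2$. Call the set of points where $D$ is not Cartier its \emph{support}. A node in the support contributes $1/2$, and a point $P_i$ contributes $3/2$. So the support consists of either
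\begin{enumerate}
\item both points $P_i$ and two nodes, or
\item one point $P_i$ and all five nodes.
\end{enumerate}
The support of a sum of two classes of order two is the symmetric difference of their supports. The symmetric difference of two distinct sets of the same type is nonempty and of neither type. Hence at most one set of each type occurs.

On the other hand, the collection of supports is determined by the topology of $S$, so it is invariant under monodromy over $\mathcal P^\circ$. For fixed $y$ with $l_1l_2m\neq0$, the condition $q(y)=0$ is a nontrivial linear equation in the coefficients of $c$. Thus the nodes form an irreducible cover of $\mathcal P^\circ$, and monodromy permutes them transitively. This rules out type (1). Exchanging the indices $1$ and $2$ preserves the connected space $\mathcal P^\circ$ and exchanges $P_1$ and $P_2$. This rules out type (2).
\end{proof}

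\begin{lemma}\label{lemma:rank}
For a very general point of $\mathcal P$, the surface $\widetilde S$ has Picard rank $16$.
\end{lemma}
\begin{proof}
The fifteen exceptional curves and $H$ show that the rank is at least $16$. For the converse, we show that the pairs $(S,H)$ depend on at least four moduli.

The pencil $|4H|$ on $S$ is spanned by $x^2$ and $y$. We parametrize it by the value of $y$ at $x=1$. It has the following intrinsically defined members. The member at infinity is twice the unique divisor in $|2H|$. The members through the nodes correspond to the roots of the quintic \eqref{eq:quintic}. Finally, the member $l_i=0$ is distinguished by its singularity at $P_i$. Indeed, set $s=0$ and $z_i=1$ in \eqref{eq:local}, and give the local coordinates $u_i,w_i$ the orders $2,1$. Solving \eqref{eq:local} gives
$$x_i=w_i^2+(\text{order}\geq8),\qquad l_i=u_i^2+(\text{order}\geq10).$$
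So in the orbifold chart, the member $l_i+\epsilon x_i^2=0$ has an $A_3$ singularity exactly when $\epsilon\neq0$.

Make an affine change of the coordinate $y$ so that $l_1$ and $l_2$ vanish at $0$ and $1$. Then the point $[q]\in\PP^5$ is an invariant of $(S,H)$, up to the substitution $y\mapsto1-y$. Let $\lambda$ be the root of $m$. For fixed $\lambda$, the quintic $q$ is a general linear combination of the four linearly independent polynomials
$$y^2(y-1)^2,\quad (y-\lambda)^4,\quad y(y-1)(y-\lambda)^2,\quad y^2(y-1)(y-\lambda)^2.$$
The three-plane which they span in $\PP^5$ moves with $\lambda$, since $q(0)/q(1)=\lambda^4/(1-\lambda)^4$. So the points $[q]$ sweep out a set of dimension four.

By the Torelli theorem \cite{Huybrechts}, the period point of the polarized K3 surface $(S,6H)$ determines it up to isomorphism. By Lemma \ref{lemma:torsion}, it then also determines $(S,H)$. Thus the image of the period map of $\mathcal P^\circ$ has dimension at least four. The periods of surfaces of Picard rank at least $17$ form a countable union of subvarieties of dimension at most three, so a very general $S$ avoids them.
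\end{proof}

\begin{prop}\label{prop:class}
We have $\Cl(X)=\ZZ\cdot K_X$, and $X^\circ$ is simply connected.
\end{prop}
\begin{proof}
Lemmas \ref{lemma:lefschetz} and \ref{lemma:torsion} give $H_1(X^\circ)=0$, so the finitely generated group $\Cl(X)$ is torsion free. Since $X$ is a Fano threefold with isolated quotient singularities,
$$\Cl(X)\otimes\QQ=H^2(X,\QQ)=H^2(X^\circ,\QQ).$$
The dimension of this space is constant over $\mathcal P^\circ$, so we may compute it at a very general point. By Lemma \ref{lemma:lefschetz}, the space injects into $H^2(S^\circ,\QQ)$. The injection factors through $\Cl(S)\otimes\QQ$, which is one-dimensional by Lemma \ref{lemma:rank}. Hence $\Cl(X)\cong\ZZ$.

Write $H=dA$ with $A$ the ample generator. The divisor $6A$ is Cartier and the singularities are isolated, so $6A\cdot A^2=1/d^3$ is an integer. Thus $d=1$.

The group $\pi_1(X^\circ)$ is finite by \cite{Braun}. Let $g$ be its order. The universal cover of $X^\circ$ extends to a cover $X'\to X$ of degree $g$ by a $\QQ$-Fano threefold. Every $\QQ$-Fano threefold satisfies
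$$-K\cdot c_2=24-\sum_i\left(r_i-\frac1{r_i}\right),$$
see \cite[\S10]{Reid}. For $X$ this number is $29/6$, so for $X'$ it is $29g/6$. Hence $29g/6\leq24$, and $g\leq4$. The group $\pi_1(X^\circ)$ is therefore abelian, and equals $H_1(X^\circ)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The invariants of $X$ and statements (1) and (2) are contained in Propositions \ref{prop:fano} and \ref{prop:class}. A toric degeneration of $X$ would be $\QQ$-Gorenstein by Lemma \ref{lemma:lift}. Theorem \ref{thm:lattice} with $p=2$ would then give
$$(5\cdot1+2\cdot5)+7\leq20,$$
which is false. This proves (3).

Finally, suppose that an irreducible component of the Hilbert scheme contains both $[X]$ and the point of a toric variety. Join the two points by an irreducible curve. Pulling back the universal family to its normalization gives a toric degeneration of $X$, contradicting (3).
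\end{proof}

\begin{remark}
The K3 sections of these threefolds do have maximal degenerations. By the proof of Lemma \ref{lemma:rank}, they are dense in a component of the four-dimensional moduli space of $M$-polarized K3 surfaces. The lattice $M^\perp$ has signature $(2,4)$, so it has isotropic vectors by Meyer's theorem, and the moduli space has zero-dimensional cusps. What fails is integrality: no isotropic vector of $M^\perp$ has intersection number one with another vector of $M^\perp$.
\end{remark}

\begin{remark}
Equations \eqref{eq:b} and \eqref{eq:c} show that $X$ is birational to a special complete intersection $X_{10,12}\subset\PP(1,2,4,5,5,6)$. That family does have a toric degeneration, given by $u_1u_2=s^{10}$ and $xyv=s^{12}$. The obstruction only appears once the variables $z_i,w_i$ are adjoined.

We do not know whether the splitting in Theorem \ref{thm:lattice} is sufficient for a toric degeneration when $\Cl(X)=\ZZ$, or whether it can fail for such $X$ when $h^0(X,-K_X)\geq2$. Our argument also leaves open whether the threefold of Theorem \ref{thm:main} can be joined to a toric variety by a chain of several $\QQ$-Gorenstein families.
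\end{remark}

\end{document}
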